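\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\gap}{gap}

\title{A short proof of the chromatic gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as, Seb\H{o} and Trotignon proved that the maximum of $\chi-\omega$ over graphs on $n$ vertices is $\lceil n/2\rceil-\alpha(n)$, where $\alpha(n)$ is the inverse of the Ramsey function $R(3,\cdot)$, except possibly on intervals of $15$ integers starting at Ramsey numbers, where the error is at most $3$. We prove this theorem by a single count, with no critical graphs and no case analysis. A short supplement improves $15$ to $11$ and $3$ to $2$, and recovers their exact formula for triangle-free graphs.
\end{abstract}

\section{Introduction}

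Let $\alpha(G)$ be the stability number of a graph $G$, let $\theta(G)$ be the least number of cliques covering its vertices, and put $\gap(G)=\theta(G)-\alpha(G)$. Let $\gap(n)$ be the largest gap of a graph on $n$ vertices. By complementation, this is also the largest value of $\chi-\omega$ on $n$ vertices. Among triangle-free graphs on $n$ vertices, let $\gap_2(n)$ be the largest gap and $\alpha(n)$ the smallest stability number. Put
\[
f(n)=\lceil n/2\rceil-\alpha(n).
\]
The main theorem of Gy\'arf\'as, Seb\H{o} and Trotignon is the following.

\begin{theorem}[{\cite[Theorem 4.12]{GST}}]\label{main}
For every $n\ge1$ we have $f(n)\le\gap(n)\le f(n)+3$. If $n$ lies in none of the intervals $[R(3,m),R(3,m)+14]$, $m\ge1$, then $\gap(n)=\gap_2(n)=f(n)$.
\end{theorem}

\paragraph{Previous work.}
To our knowledge these are the best known bounds, and the proof in \cite{GST} is the only one. Write $s(t)$ for the least order of a graph with gap $t$, and $s_2(t)$ for its triangle-free analogue. That proof develops a theory of gap-critical graphs, analyses equality in $\alpha(n_1+n_2)\le\alpha(n_1)+\alpha(n_2)$, determines $\gap_2$ exactly, and derives a seven-case recurrence for $s_2$. It then compares $s$ with $s_2$ through fourteen estimates for differences of Ramsey numbers, which need both upper and lower bounds on small Ramsey numbers. It also uses $s(4)=17$, which rests on a case analysis of the smallest graphs with gaps $2$ and $3$.

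Bir\'o, F\"uredi and Jahanbekam \cite{BFJ} determined, in terms of Ramsey numbers, the least clique number of a graph with $n$ vertices and given chromatic number $\chi\ge(n+3)/2$. Theorem~\ref{main} also requires control of graphs with smaller $\chi$.

\paragraph{What is new.}
Section~\ref{proof} is a complete proof of Theorem~\ref{main} that needs none of the steps listed above. It cuts an arbitrary graph into triangles, single vertices and triangle-free components, and charges all three kinds of piece at the same rate. It quotes only the Tutte--Berge formula and the standard lower bounds on $R(3,m)$ for $m\le18$, which are a subset of the numerical data used in \cite{GST}.

Section~\ref{supp} is not needed for Theorem~\ref{main}. It improves the constants as follows.

\begin{theorem}\label{better}
For every $n\ge 1$ we have $\gap(n)\le f(n)+2$, and $\gap(n)=f(n)$ unless $n$ lies in an interval $[R(3,m),R(3,m)+10]$. Moreover, $s_2(t)\le s(t)+6$ for every $t\ge1$.
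\end{theorem}

This implies the bounds $\gap(n)-\gap_2(n)\le2$ and $s_2(t)-s(t)\le10$ of \cite[Theorem 4.11]{GST}. Section~\ref{supp} also gives a short proof of the exact formula for $\gap_2$. We do not settle the conjecture of \cite{GST} that $\gap=\gap_2$.

The individual tools are known. Deleting triangles is used in \cite{GST}, and it is combined with the Tutte--Berge formula in \cite{BFJ}. The inequality in Lemma~\ref{glue} occurs in \cite[Lemma 3.20]{GST}; the direct proof given below is Construction~4 of Zhu, Xu and Radziszowski \cite{ZXR}.

\section{Proof of Theorem~\ref{main}}\label{proof}

For $a\ge1$ let $r(a)=R(3,a+1)-1$. This is the largest order of a triangle-free graph with stability number at most $a$. Thus $r(1)=2$, and
\[
\alpha(n)\le a\iff n\le r(a).
\]
We quote two facts.

\medskip\noindent\textbf{The Tutte--Berge formula} (see \cite{LP}). Every graph $H$ has a vertex set $X$ such that a maximum matching of $H$ has $|X|+\sum_i\lfloor n_i/2\rfloor$ edges, where $n_1,\dots,n_q$ are the orders of the components of $H-X$. The edges of this matching and the vertices it misses form a clique cover, so
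\begin{equation}\label{TB}
\theta(H)\le\sum_{i=1}^q\lceil n_i/2\rceil .
\end{equation}

\noindent\textbf{Small Ramsey graphs} (see \cite{Rad}). The following lower bounds hold. The last row is for comparison.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|*{17}{r}}
b&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\\hline
r(b)\ge&2&5&8&13&17&22&27&35&39&45&51&58&65&72&78&91&98\\
6b-15&-9&-3&3&9&15&21&27&33&39&45&51&57&63&69&75&81&87
\end{array}
\]

\begin{lemma}\label{glue}
For $a,b\ge1$ we have $r(a+b-1)\ge r(a)+r(b)-2$.
\end{lemma}

\begin{proof}
Take disjoint triangle-free graphs $A,B$ of orders $r(a),r(b)$ with $\alpha(A)\le a$ and $\alpha(B)\le b$. Choose $u\in V(A)$ and $v\in V(B)$, join every vertex of $N_A(u)$ to every vertex of $N_B(v)$, and delete $u$ and $v$. Both neighbourhoods are stable, so the new graph is triangle-free. A stable set $S$ in it misses one of the two neighbourhoods, say $N_A(u)$. Then $(S\cap V(A))\cup\{u\}$ is stable in $A$, so $|S|\le(a-1)+b$.
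\end{proof}

\begin{lemma}\label{growth}
For $d\ge a\ge1$ we have $r(d)\ge r(a)+6(d-a)-11$.
\end{lemma}

\begin{proof}
Lemma~\ref{glue} gives $r(b+16)\ge r(b)+r(17)-2\ge r(b)+6\cdot16$. So the inequality
\begin{equation}\label{linear}
r(b)\ge6b-15
\end{equation}
extends from the table to all $b\ge1$. By Lemma~\ref{glue} again, $r(d)-r(a)\ge r(d-a+1)-2\ge6(d-a)-11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A triangle-free graph on $n$ vertices has $\theta\ge\lceil n/2\rceil$, so $f(n)\le\gap_2(n)\le\gap(n)$.

Now let $G$ be any graph on $n$ vertices, and put $c=\lceil n/2\rceil-\gap(G)$, so that
\[
\gap(G)-f(n)=\alpha(n)-c.
\]
Delete the vertices of a maximal family of disjoint triangles, say $k$ of them. The remaining graph $H$ is triangle-free. Choose $X$ as in \eqref{TB}, and let the components of $H-X$ have orders $n_1,\dots,n_q$ and stability numbers $a_1,\dots,a_q$. Put
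\[
p=k+|X|+q\ge1,\qquad a=1+\sum_i(a_i-1)\ge1 .
\]
Then
\[
n=3k+|X|+\sum_i n_i,\qquad
2\theta(G)\le2k+q+\sum_i n_i,\qquad
\alpha(G)\ge\sum_i a_i=a-1+q .
\]
Hence $2c\ge n-2\theta(G)+2\alpha(G)\ge p+2(a-1)$. That is,
\[
1\le p\le2(c-a)+2,
\]
and in particular $c\ge a$. Repeated use of Lemma~\ref{glue} gives
\[
\sum_i(n_i-2)\le\sum_i\bigl(r(a_i)-2\bigr)\le r(a)-2,
\]
which also holds if $q=0$, since $r(1)=2$. Therefore
\begin{equation}\label{key}
n\le 3k+|X|+2q+r(a)-2\le r(a)+3p-2\le r(a)+6(c-a)+4 .
\end{equation}
Lemma~\ref{growth}, with $d=c+3$ and with $d=c$, now yields
\[
n\le r(c+3)\qquad\text{and}\qquad n\le r(c)+15 .
\]
The first inequality says that $\alpha(n)\le c+3$, so $\gap(G)\le f(n)+3$. If $\gap(G)>f(n)$, then $\alpha(n)>c$, so $n>r(c)$. The second inequality then places $n$ in $[R(3,c+1),R(3,c+1)+14]$.
\end{proof}

\section{Supplement}\label{supp}

Both results of this section use one further construction, due to Xu, Xie and Radziszowski \cite{XXR}. We include its proof.

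\begin{lemma}\label{xxr}
For $a\ge b\ge1$ we have $r(a+b)\ge r(a)+r(b)+b$.
\end{lemma}

\begin{proof}
Take $A,B$ as in Lemma~\ref{glue}. Their stability numbers are exactly $a$ and $b$, since otherwise we could add an isolated vertex. Choose stable sets $\{u_1,\dots,u_b\}$ in $A$ and $\{v_1,\dots,v_b\}$ in $B$. For each $i$, add the edge $u_iv_i$ and a new vertex $w_i$ with neighbourhood $N_A(u_i)\cup N_B(v_i)$. This neighbourhood is stable, as it contains no $u_j$ or $v_j$, and the edges between $A$ and $B$ form a matching. So the new graph is triangle-free.

Given a stable set $S$ in it, replace each $w_i\in S$ by one of $u_i,v_i$ that is not in $S$. The result is a stable set of the same size in the disjoint union of $A$ and $B$, so $|S|\le a+b$.
\end{proof}

\subsection{Better constants}

\begin{proof}[Proof of Theorem~\ref{better}]
We first sharpen Lemma~\ref{growth} to
\begin{equation}\label{growth2}
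r(d)\ge r(a)+6(d-a)-8\qquad(d\ge a\ge2).
\end{equation}
If $2\le a\le7$, the Erd\H{o}s--Szekeres bound \cite{ES} gives $r(a)\le\binom{a+2}{2}-1\le6a-7$, and \eqref{growth2} follows from $r(d)\ge 6d-15$. If $a>7$, then by Lemma~\ref{xxr} it suffices to show that $r(b)+\min(b,7)\ge6b-8$ for all $b\ge1$. This follows from the table for $b\le6$ and from \eqref{linear} for $b\ge7$.

A matching with at most one further isolated vertex shows that $f(n)\ge0$. So we need only consider a graph $G$ on $n$ vertices with gap $t\ge1$. Keep the notation of the proof of Theorem~\ref{main}. We claim that
\begin{equation}\label{key2}
n\le r(a')+6(c-a')+3\quad\text{for some $a'$ with }2\le a'\le c .
\end{equation}
If $a\ge2$, then $q\ge1$, so the middle inequality in \eqref{key} is strict and we can take $a'=a$.

If $a=1$, then every $a_i=1$ and every $n_i\le2$. So $\theta(G)\le k+q$ and $\alpha(G)\ge q$, whence $t\le k$. Deleting $t-1$ of the triangles leaves a graph with positive gap. It has at least five vertices, since smaller graphs are perfect. Thus $n\ge3t+2$, and $c\ge n/2-t\ge(n+4)/6>1$. As $r(2)=5$, this gives \eqref{key2} with $a'=2$.

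By \eqref{growth2} and \eqref{key2}, we have $n\le r(c+j)+11-6j$ for every $j\ge0$. As before, $j=0$ gives the stated intervals and $j=2$ gives $t\le f(n)+2$. Finally, $j=3$ gives $\alpha(n+6)\le c+3$, so $\gap_2(n+6)\ge f(n+6)\ge t$. Deleting a vertex changes the gap by at most one, so $s_2(t)\le n+6$. Take $n=s(t)$.
\end{proof}

\subsection{The triangle-free gap}

\begin{theorem}[{\cite[Theorem 4.1]{GST}}]\label{tf}
We have $\gap_2(n)=f(n)+1$ if $n=m_1+m_2$ for some odd positive integers $m_1,m_2$ with $\alpha(n)=\alpha(m_1)+\alpha(m_2)$. Otherwise $\gap_2(n)=f(n)$.
\end{theorem}

In the terminology of \cite{GST}, the exceptional $n$ are the even Ramsey numbers (where a part can be $1$) and the Ramsey-perfect numbers (where both parts are at least $5$). A part cannot be $3$, because $\alpha(3)=2$ while $\alpha(m+3)\le\alpha(m)+1$ by Lemma~\ref{xxr}.

\begin{proof}
First, $\gap_2(n)$ is the maximum of $\sum_i f(m_i)$ over all partitions of $n$ into odd parts $m_i$. Disjoint unions show that it is at least this maximum. Conversely, \eqref{TB} gives $\gap(H)\le\sum_i f(n_i)$ for every triangle-free $H$. Since $f(1)=0$ and $f(m)\le f(m-1)$ for even $m$, we may split each even $n_i$ as $(n_i-1)+1$ and add $|X|$ parts equal to $1$ without decreasing the sum.

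Next, consider three odd parts $m_1\ge m_2\ge m_3$, and put $a_i=\alpha(m_i)$. We have $r(a_3)+a_3\ge m_3+2$, because either $a_3\ge2$ or $m_3=1$. Lemmas~\ref{xxr} and~\ref{glue} give
\[
r(a_1+a_2+a_3-1)\ge r(a_1+a_2-1)+r(a_3)+a_3\ge(m_1+m_2-2)+(m_3+2).
\]
So $\alpha(m_1+m_2+m_3)\le a_1+a_2+a_3-1$, which means that $f(m_1+m_2+m_3)\ge f(m_1)+f(m_2)+f(m_3)$.

Merging three parts at a time, we see that the maximum is attained with one part if $n$ is odd, and with two parts if $n$ is even. In the latter case
\[
f(m_1)+f(m_2)=f(n)+1-\bigl(\alpha(m_1)+\alpha(m_2)-\alpha(n)\bigr).
\]
The bracket is a nonnegative integer, again by taking a disjoint union. Since $\gap_2(n)\ge f(n)$, the theorem follows.
\end{proof}

\end{document}
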